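\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Cyclotomic primes of bad reduction for dynatomic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynatomic curve $Y_0(n)$ classifies cycles of length $n$ of the maps $x^2+c$. For $n\le 8$, each of its odd primes of bad reduction divides a certain discriminant exactly once, and primes dividing $2^n\pm1$ are good. We show that both patterns fail for every odd prime $p$: along an arithmetic progression of periods $n$, the reduction of $Y_0(n)$ modulo $p$ has exponentially many singular points. If $21\mid n$, then every prime factor of $2^n-1$ other than $7$ is bad. For $p\nmid 2n$ we determine all singular points above $c=0$ and $c=-2$ in terms of character sums. Above $c=-2$ they detect class groups of imaginary abelian fields; for example, $Y_0(29)$ is singular modulo $3$ because $\QQ(\sqrt{-59})$ has class number $3$.
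\end{abstract}

\maketitle

\section{Introduction}

We construct infinite families of primes of bad reduction for the dynatomic curves of the quadratic family $f_c(x)=x^2+c$.

The curve $Y_1(n)$ classifies pairs $(x,c)$ for which $x$ has formal period $n$ under $f_c$. Its quotient $Y_0(n)$ classifies the corresponding cycles. Both are smooth and irreducible in characteristic $0$ (\cite{DH}, \cite{Bousch}). Unlike classical modular curves, they have bad primes with no visible relation to $n$. The only odd bad prime of $Y_0(5)$ is $3701$ \cite{FPS}, and that of $Y_0(6)$ is $8029187$ \cite{Stoll}.

Extending work of Morton \cite{Morton}, Doyle, Krieger, Obus, Pries, Rubinstein-Salzedo and West \cite{DKOPRW} studied these primes through the discriminant $D_{n,n}$ of the branch locus of $Y_0(n)$ over the $c$-line. They proved that every odd bad prime divides $D_{n,n}$, and that an odd prime with $v_p(D_{n,n})=1$ is bad. They found no other odd bad primes for $n\le 8$. In \cite[\S2.1]{DKOPRW} they raised, with due caution, the possibility that there are none for any $n$; with their other results, this would have made every $Y_0(n)$ irreducible in every odd characteristic. Primes dividing $2^n\pm1$ typically divide $D_{n,n}$ to a high power, because branch points collide at $c=0$ and $c=-2$. In each such case treated in \cite[\S10]{DKOPRW} the reduction is nevertheless good. The method there requires computing the branch locus modulo $p$, which limits it to small $n$.

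We show that this possibility is false, and that the primes dividing $2^n\pm1$ are a systematic source of bad reduction. The first examples that we find have $n=12$, just beyond the computed range. We test smoothness directly at the points above $c=0$ and $c=-2$, so the branch locus is never computed.

Our results concern smoothness only. We do not decide whether $Y_0(n)$ is always irreducible modulo $p$, and we do not classify the singular points in other fibers. Nor do we advance the uniform boundedness conjecture of Morton and Silverman, which motivated \cite{DKOPRW}. For $x^2+c$ that conjecture was proved over function fields by Doyle and Poonen \cite{DP}, and over number fields it remains open.

The results are stated in \S\ref{Ssummary}, and \S\ref{Scurves} collects the facts that we quote. In \S\ref{Slocal} we give local tests for smoothness, which we evaluate above $c=0$ and $c=-2$ in \S\ref{Sfibers}. In \S\ref{Sbad} we construct the families of bad primes, and in \S\ref{Sclass} we make the link with class groups. Appendix~\ref{Sdata} lists some explicit singular points.

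\section{Organization and summary of main results}\label{Ssummary}

Throughout, $p$ is an odd prime and $k=\overline{\FF}_p$. As in \cite{DKOPRW}, the curve $Y_i(n)$ has \emph{bad reduction} modulo $p$ if $Y_i(n)_k$ is singular. For an odd integer $N$, let $o(N)$ be the multiplicative order of $2$ modulo $N$. Euler's function is denoted $\phi$.

\subsection{Bad reduction}

\begin{thmx}\label{TA}
Let $\ell$ be an odd prime, let $n$ be a multiple of $\ell\cdot o(\ell)$, and let $p\ne\ell$ be a prime dividing $2^n-1$. Suppose that $2$ is not a primitive root modulo $\ell$, or that $p\mid 2^{n/\ell}-1$. Then $Y_0(n)$ and $Y_1(n)$ have bad reduction modulo $p$.

In particular, if $21\mid n$, then every prime factor $p\neq7$ of $2^n-1$ is bad for both curves.
\end{thmx}

The next theorem answers the question from \cite[\S2.1]{DKOPRW} in the negative, for every odd prime. Let $X_1(n)$ be the smooth projective model of $Y_1(n)_\QQ$.

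\begin{thmx}\label{TB}
Put $\ell=5$ and $n_p=20$ if $p=3$. Put $\ell=3$ and $n_p=3\lcm(2,o(p))$ if $p\ge5$. Let $n$ be a multiple of $n_p$.
\begin{enumerate}
\item The curve $Y_0(n)$ has bad reduction modulo $p$, and
\[
v_p(D_{n,n})\ge \frac{\phi(2^n-1)}{n}-1>1.
\]
\item For fixed $p$ and $\eta>0$, and $n$ large, $Y_0(n)_k$ has at least $2^{(1/\ell-\eta)n}$ singular points.
\item For fixed $p$ and $n$ large, $X_1(n)$ does not acquire good reduction over any finite extension of $\QQ_p$.
\end{enumerate}
\end{thmx}

\begin{rem}
Thus, for each finite set of odd primes, a positive proportion of the curves $Y_0(n)$ have bad reduction at all of them. Large bad primes can also be written down: if $m\ge5$ and $p=2^m-1$ is prime, then $p$ is bad for $Y_0(6m)$ by Proposition~\ref{Pnine}.
\end{rem}

\subsection{The fibers above $c=0$ and $c=-2$}

Both theorems come from the following criterion. When $p\nmid n$, it applies to every point of the two fibers.

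\begin{thmx}\label{TC}
Let $P=(x,c)\in Y_1(n)(k)$ with $c\in\{0,-2\}$, and let $\overline P$ be its image in $Y_0(n)_k$. Let $e$ be the exact period of $x$, and assume $p\nmid n/e$. If $P=(0,0)$ or $P=(2,-2)$, then $P$ and $\overline P$ are smooth.

Otherwise there is a root of unity $\zeta$ of odd order with $x=\zeta$ if $c=0$, and $x=\zeta+\zeta^{-1}$ if $c=-2$. Define $\eps,G,H$ as follows.
\begin{itemize}
\item If $c=0$, put $\eps=1$ and
\[
G=\sum_{j=1}^{n}2^{-j}\zeta^{-2^j},\qquad H=\sum_{j=1}^{e}\zeta^{-2^j}.
\]
\item If $c=-2$, define $\eps=\pm1$ by $\zeta^{2^n}=\zeta^{\eps}$, and put
\[
G=\sum_{j=1}^{n}\frac{2^{-j}}{\zeta^{2^j}-\zeta^{-2^j}},\qquad
H=\sum_{j=1}^{e}\frac{1}{2-\zeta^{2^j}-\zeta^{-2^j}}.
\]
\end{itemize}
Let $q$ be the largest power of $p$ dividing $2^n-\eps$.
\begin{enumerate}
\item If $e=n$, then $P$ is singular if and only if $\overline P$ is, and this happens if and only if $q>1$ and $G=0$.
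\item If $e<n$, then $P$ is singular if and only if $H=0$. The point $\overline P$ is singular if and only if $H=0$ and $q-1\ne n/e$.
\end{enumerate}
\end{thmx}

\begin{rem}
Up to a nonzero factor, $H$ is the derivative of the multiplier with respect to $c$. In characteristic $0$, Belova and Gorbovickis \cite{BG} computed this derivative at $c=0$ and found that it vanishes for certain cycles, beginning with period $6$. Our use of $H$ transfers that phenomenon to characteristic $p$.
\end{rem}

\subsection{Class groups}

Let $r\ge5$ be a prime such that $2$ and $-1$ generate $(\ZZ/r\ZZ)^\times$. Put $n=(r-1)/2$, and define $\eps=\pm1$ by $2^n\equiv\eps \pmod r$. If $p\ne r$ divides $2^n-\eps$, there is a unique character
\[
\chi:(\ZZ/r\ZZ)^\times\to\FF_p^\times,\qquad \chi(2)=2,\quad \chi(-1)=-1.
\]
Let $F\subseteq\QQ(\mu_r)$ be the imaginary cyclic field cut out by $\chi$.

\begin{thmx}\label{TD}
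In this situation, let $\zeta\in k$ have order $r$. The curve $Y_0(n)_k$ is singular at the cycle of $\zeta+\zeta^{-1}$ above $c=-2$ if and only if the $\chi^{-1}$-eigenspace of $\mathrm{Cl}(F)\otimes\FF_p$ is nonzero. For $p=3$, this says that $3$ divides the class number of $\QQ(\sqrt{-r})$.
\end{thmx}

Any complete description of the bad primes of $Y_0(n)$, even for prime $n$, must therefore take class groups into account.

\section{Dynatomic modular curves}\label{Scurves}

We follow the notation of \cite[\S3]{DKOPRW}.

\subsection{Formal periods}

Let $\Psi_n=f_c^n(x)-x$, and let $\Psi_n=\prod_{d\mid n}\Phi_d$ be its factorization into dynatomic polynomials in $\ZZ[x,c]$. The curve $Y_1(n)$ is defined by $\Phi_n=0$. It has the automorphism $\sigma(x,c)=(f_c(x),c)$, and $Y_0(n)_k=Y_1(n)_k/\langle\sigma\rangle$. The completed local ring of $Y_0(n)_k$ at the image of $P$ is the ring of invariants in $\widehat{\mathcal O}_P$ of the stabilizer of $P$.

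Suppose that $x\in k$ has exact period $e$ under $f_c$, with multiplier $\lambda=(f_c^e)'(x)$. By \cite[Theorem 4.5]{Silverman}, $\Phi_n(x,c)=0$ if and only if
\begin{equation}\label{Eformal}
n=e,\qquad\text{or}\qquad n=esp^a\ \text{ where $a\ge0$ and $\lambda$ has order $s$ in $k^\times$.}
\end{equation}

\begin{lemma}\label{Lnonconstant}
The multiplier of a periodic point of $f_c$ in $\overline{k(c)}$ does not lie in $k$.
\end{lemma}

\begin{proof}
Take an absolute value that is trivial on $k$ and has $|c|>1$. A point with $|x|\ne|c|^{1/2}$ has unbounded orbit. Hence a cycle of length $e$ has multiplier of absolute value $|c|^{e/2}>1$.
\end{proof}

In particular, the generic points of $Y_1(n)_k$ have exact period $n$.

\subsection{Parabolic parameters}

Let $\alpha_1,\alpha_2,\dots$ represent the orbits of roots of $\Phi_n$ in $\overline{\QQ(c)}$, and let $L_j(x)=\prod_{u=0}^{n-1}(x-f_c^u(\alpha_j))$. By Morton and Vivaldi (\cite[Theorem A and Proposition 3.4]{MV}; see \cite[\S3.4]{DKOPRW}), the polynomial $\Delta_{n,n}\in\ZZ[c]$ of primitive parabolic parameters has leading coefficient prime to $p$, and
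\begin{equation}\label{EMV}
\Delta_{n,n}(c)=\theta\prod_{i\ne j}L_j(\alpha_i)
\end{equation}
for a unit $\theta$ of $\ZZ[c,\alpha_1,\alpha_2,\dots]$. By definition, $D_{n,n}=\disc\Delta_{n,n}$.

We also use Bang's theorem \cite{Bang}: for each integer $w\ge2$ other than $6$, there is a prime $v$ with $o(v)=w$.

\section{Local tests for good and bad reduction}\label{Slocal}

Fix $P=(x_0,c_0)\in Y_1(n)(k)$, with image $\overline P$ in $Y_0(n)_k$. Put $x_j=f_{c_0}^j(x_0)$ and $t=c-c_0$. The first two lemmas are characteristic $p$ forms of the two cases in the usual proof of smoothness over $\mathbb C$ (compare \cite{BT}). In the second case we must also pass to the quotient.

\begin{lemma}\label{Lexact}
Suppose that $x_0$ has exact period $n$, and put $\Lambda_j=\prod_{i=0}^{j-1}2x_i$. Then $P$ is singular if and only if $\overline P$ is, and this happens if and only if
\[
\Lambda_n=1\qquad\text{and}\qquad\sum_{j=1}^n\Lambda_j^{-1}=0.
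\]
\end{lemma}

\begin{proof}
The stabilizer of $P$ is trivial, so $P$ and $\overline P$ have the same completed local ring. For proper divisors $d$ of $n$ we have $\Phi_d(P)\ne0$, so $\Psi_n$ is a local equation for $Y_1(n)_k$ at $P$. By the chain rule,
\[
\partial_x\Psi_n(P)=\Lambda_n-1,\qquad
\partial_c\Psi_n(P)=\sum_{j=1}^n\ \prod_{i=j}^{n-1}2x_i .
\]
If $\Lambda_n=1$, the second expression equals $\sum_{j=1}^n\Lambda_j^{-1}$.
\end{proof}

Now suppose that $x_0$ has exact period $e<n$ and that $p\nmid n/e$. By \eqref{Eformal}, its multiplier $\lambda$ has order $s=n/e\ge2$. Since $\lambda\ne1$, Hensel's lemma gives a root $\alpha\in k[[t]]$ of $\Psi_e$ with $\alpha(0)=x_0$. Let $\mu(t)$ be its multiplier, so that $\mu(0)=\lambda$.

\begin{lemma}\label{Lsatellite}
In this situation, let $b+1$ be the multiplicity of $x_0$ as a root of $\Psi_n(x,c_0)$. Then $P$ is singular if and only if $\mu'(0)=0$. The point $\overline P$ is singular if and only if $\mu'(0)=0$ and $b\ne s$.
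\end{lemma}

\begin{proof}
In the coordinate $z=x-\alpha(t)$, the map $f_c^e$ becomes $g(z)=\mu(t)z+O(z^2)$. By \eqref{Eformal}, the only factors $\Phi_d$ of $\Psi_n$ that vanish at $P$ are $\Phi_e$ and $\Phi_n$. Also $\Phi_e$ is $z$ times a unit. Hence the completed local ring at $P$ is
\[
B=k[[t,z]]/(h),\qquad h=(g^s(z)-z)/z .
\]
By Weierstrass preparation, $B$ is free of rank $b\geq 1$ over $k[[t]]$. Moreover $B/zB=k[[t]]/(\mu^s-1)$.

The stabilizer of $P$ is generated by $\tau=\sigma^e$. It fixes $t$, it satisfies $\tau^s=1$, and it multiplies $z$ by a unit with residue $\lambda$. Therefore
\[
y=\frac1s\sum_{j=0}^{s-1}\lambda^{-j}\tau^j(z)
\]
is a unit multiple of $z$, and $\tau(y)=\lambda y$. By Nakayama's lemma, $B=k[[t]][Y]/(Q)$, where $Q$ is the characteristic polynomial of $y$. We have $Q\equiv Y^b\pmod t$. Comparing $B/yB$ with $B/zB$ shows that $Q(0)$ is a unit multiple of $\mu^s-1$, which is nonzero by Lemma~\ref{Lnonconstant}.

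The elements $y$ and $\lambda y=\tau(y)$ have the same characteristic polynomial. So every exponent occurring in $Q$ is congruent to $b$ modulo $s$. Since $Q(0)\neq0$, it follows that $s\mid b$ and $Q(Y)=Q_0(Y^s)$ for a polynomial $Q_0$. As $1,y,\dots,y^{b-1}$ is a basis of eigenvectors for $\tau$,
\[
B^{\tau}=k[[t]][W]/(Q_0),\qquad Q_0\equiv W^{b/s}\pmod t .
\]
In both $Q$ and $Q_0$, the coefficient of the monomial $t$ is a nonzero multiple of $(\mu^s-1)'(0)=s\lambda^{-1}\mu'(0)$. The monomial $Y$ does not occur in $Q$, because $b\ge s\ge2$. The monomial $W$ occurs in $Q_0$ exactly when $b=s$. The Jacobian criterion completes the proof.
\end{proof}

The last lemma bounds the valuation of the discriminant from below.

\begin{lemma}\label{Lvaluation}
Let $q>1$ be a power of $p$. Suppose that $f_{c_0}$ has $N\ge1$ cycles of exact period $n$ in $k$ whose points are roots of $\Psi_n(x,c_0)$ of multiplicity $q$. Then $v_p(D_{n,n})\ge Nq-1$.
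\end{lemma}

\begin{proof}
The $\alpha_i$ are integral over $\ZZ[c]$. So the map $c\mapsto c_0+t$ extends to a homomorphism from $\ZZ[c,\alpha_1,\alpha_2,\dots]$ to the valuation ring of $\overline{k((t))}$. We apply it to \eqref{EMV}; all the factors are then integral, and $\theta$ is a unit.

Choose a point $x_0$ in one of the $N$ cycles. Exactly $q$ roots of $\Phi_n$ reduce to $x_0$. They lie in distinct orbits, because $x_0$ has exact period $n$, and we take them as the representatives of those orbits. By Hensel's lemma, their images $\beta_1,\dots,\beta_q$ are the roots of a polynomial $U\in k[[t]][x]$ with $U\equiv(x-x_0)^q\pmod t$. Since $p\mid q$, we have $U'\equiv0\pmod t$. Hence
\[
\prod_{i\ne j}(\beta_i-\beta_j)=\prod_iU'(\beta_i)
\]
is divisible by $t^q$. This product divides the part of \eqref{EMV} indexed by the $q$ orbits.

Different cycles give disjoint sets of orbits. So $c_0$ is a root of multiplicity at least $Nq$ of the reduction of $\Delta_{n,n}$. Multiplication by $\Delta_{n,n}'$ on $\ZZ_p[c]/(\Delta_{n,n})$ therefore has corank at least $Nq-1$ modulo $p$. Its determinant is $D_{n,n}$, up to a unit.
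\end{proof}

\section{The fibers above $c=0$ and $c=-2$}\label{Sfibers}

\begin{proof}[Proof of Theorem~\ref{TC}]
When $e<n$, write $\dot x_j$ for the derivative at $t=0$ of $f_c^j(\alpha(t))$. Then
\begin{equation}\label{Edot}
\dot x_{j+1}=2x_j\dot x_j+1,\qquad
V:=\frac{\mu'(0)}{\mu(0)}=\sum_{j}\frac{\dot x_j}{x_j}.
\end{equation}
Here and below, a sum without limits runs over $j$ modulo $e$.

The point $(0,0)$ has multiplier $0$, so it lies only on $Y_1(1)$. That curve is defined by $x^2-x+c$ and is smooth. The point $(2,-2)$ is a fixed point with multiplier $4$. If $n>1$, our hypothesis and \eqref{Eformal} give $p\ne3$. Then $\mu'(0)=2\dot x_0=-2/3\ne0$, and Lemma~\ref{Lsatellite} applies.

\smallskip
\emph{The case $c=0$.} We have $\Psi_n(x,0)=x(x^{2^n-1}-1)$. So a nonzero root is a root of unity $\zeta$ of odd order, and it has multiplicity $q$. Here $x_j=\zeta^{2^j}$ and $\Lambda_j=2^j\zeta^{2^j-1}$. Thus $\Lambda_n=2^n$ and $\sum_{j=1}^n\Lambda_j^{-1}=\zeta G$, and (1) follows from Lemma~\ref{Lexact}.

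For (2), divide the recursion in \eqref{Edot} by $x_{j+1}=x_j^2$ and sum over $j$. This gives $V=2V+H$, so $V=-H$. Now apply Lemma~\ref{Lsatellite} with $b=q-1$.

\smallskip
\emph{The case $c=-2$.} For an indeterminate $u$,
\[
\Psi_n(u+u^{-1},-2)=u^{-2^n}(u^{2^n-1}-1)(u^{2^n+1}-1).
\]
So a root $x\ne2$ has the form $\zeta+\zeta^{-1}$ with $\zeta$ of odd order greater than $1$. The map $u\mapsto u+u^{-1}$ is \'etale at $\zeta$, and exactly one of the last two factors vanishes there. Hence $x$ has multiplicity $q$.

Put $s_j=\zeta^{2^j}-\zeta^{-2^j}\ne0$. Then $s_{j+1}=x_js_j$, so $\Lambda_j=2^js_j/s_0$. Thus $\Lambda_n=\eps2^n$ and $\sum_{j=1}^n\Lambda_j^{-1}=s_0G$, and (1) follows from Lemma~\ref{Lexact}.

For (2), note that no $x_j$ equals $0$ or $\pm2$. Divide the recursion in \eqref{Edot} first by $x_{j+1}-2=(x_j-2)(x_j+2)$, then by $x_{j+1}+2=x_j^2$, and sum over $j$ each time. We obtain
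\[
\sum_j\frac{\dot x_j}{x_j+2}=-\sum_j\frac1{x_j-2},\qquad
\sum_j\frac{\dot x_j}{x_j+2}=2V+\sum_j\frac1{x_j+2}.
\]
Therefore $V=-\sum_j x_j/(x_j^2-4)$. Since
\[
\frac{x_j}{x_j^2-4}=\frac1{x_j-2}-\frac2{x_{j+1}-2},
\]
we get $V=\sum_j1/(x_j-2)=-H$. Again Lemma~\ref{Lsatellite} applies with $b=q-1$.
\end{proof}

The criterion can also prove smoothness with no computation.

\begin{cor}
Let $n\ge5$ be prime, and suppose that $p=2^n-1$ or $p=(2^n+1)/3$ is prime. Then $Y_0(n)_k$ and $Y_1(n)_k$ are smooth above $c=0$ and $c=-2$.
\end{cor}

\begin{proof}
We have $p\nmid 3n$. A singular point with $e=n$ would have $p\mid2^n-\eps$ and $\zeta^{2^n-\eps}=1$. Then $\zeta^3=1$, which forces $e=1$. So a singular point must have $e=1$, and must be $(1,0)$ or $(-1,-2)$. At these points $H=1$ and $H=1/3$, respectively.
\end{proof}

This includes $n=13$ with $p=2731$ and $p=8191$, two of the cases asked about in \cite[\S10]{DKOPRW}. For those cases only the other fibers remain to be examined.

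\section{Bad reduction at primes dividing $2^n-1$}\label{Sbad}

\subsection{Cycles with a rotational symmetry}

The sums $G$ and $H$ above $c=0$ tend to vanish when the cycle is invariant under multiplication by $\mu_\ell$. The following proposition is a quantitative form of Theorem~\ref{TA}.

\begin{prop}\label{Pmain}
Under the hypotheses of Theorem~\ref{TA}, let $R$ be the prime-to-$p$ part of $\ell(2^{n/\ell}-1)$. Then above $c=0$ the curve $Y_1(n)_k$ has at least $\phi(R)/2$ singular points, and $Y_0(n)_k$ has at least $\phi(R)/(2n)$.
\end{prop}

\begin{proof}
Put $m=n/\ell$ and $M=2^m-1$, so that $\ell\mid M$. Write $\ell M=Rq'$, where $q'$ is a power of $p$. Since $o(M)=m$ and $2^{im}\equiv1+iM\pmod{\ell M}$, we have $o(\ell M)=n$.

Let $\zeta\in k$ have order $R$. Then $\omega=\zeta^M$ has order $\ell$, and
\begin{equation}\label{Erotate}
\zeta^{2^{j+im}}=\omega^{i2^j}\zeta^{2^j}\qquad(i,j\ge0).
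\end{equation}
Call $\zeta$ \emph{admissible} if $2^{-m}\ne\omega^{2^j}$ in $k$ for all $j$. If $p\mid M$, then every $\zeta$ is admissible. Otherwise $2$ is not a primitive root modulo $\ell$, and the excluded values of $\omega$ form one orbit under squaring. That orbit contains at most half of the primitive $\ell$-th roots of unity, and each of these roots arises from equally many $\zeta$. In either case at least $\phi(R)/2$ choices of $\zeta$ are admissible.

Fix an admissible $\zeta$, and let $e=o(R)$ be its exact period. It suffices to show that $P=(\zeta,0)$ lies on $Y_1(n)_k$ and that both $P$ and $\overline P$ are singular.

\smallskip
\emph{Case 1: $e=n$.} Since $2^n=1$ in $k$, the terms of $G$ depend only on $j$ modulo $n$. By \eqref{Erotate},
\[
G=\sum_{j=0}^{m-1}2^{-j}\zeta^{-2^j}\sum_{i=0}^{\ell-1}\bigl(2^{-m}\omega^{-2^j}\bigr)^i .
\]
Each $2^{-m}\omega^{-2^j}$ is an $\ell$-th root of unity, and it differs from $1$ by admissibility. So $G=0$, and Theorem~\ref{TC}(1) applies.

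\smallskip
\emph{Case 2: $e<n$.} Since $n=\lcm(e,o(q'))$, we have $q'>1$, and $n/e$ is the order of $2^e$ modulo $q'$. Thus $n/e=sp^a$, where $s$ is the order of the multiplier $2^e$ in $k^\times$. By \eqref{Eformal}, $P$ lies on $Y_1(n)_k$.

We claim that $a=0$. Suppose that $p^w$ exactly divides $n$, with $w\ge1$. Then $p^w\mid m$, and Bang's theorem gives a prime $v$ with $o(v)=p^w$. This prime divides $M$ and is congruent to $1$ modulo $p$, so it divides $R$. Hence $p^w\mid e$, which proves the claim.

By \eqref{Erotate}, the cycle of $\zeta$ is a union of cosets of $\mu_\ell$. So $H=0$, and $P$ is singular by Theorem~\ref{TC}(2).

For $\overline P$ it remains to exclude $q-1=s$, where $q$ is the $p$-part of $2^n-1$. Suppose that $q-1=s$. Since $s\mid p-1$, we have $q=p$, and $2^e$ is a primitive root modulo $p$. Hence $e$ is odd, while $n$ and $m$ are even. As $e=o(R)$ is odd, $o(v)$ is odd for every prime $v\mid R$. But $3\mid M$ and $o(3)=2$, so $p=3$.

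Now $q=3$ forces $3\nmid n$, so $m\ne6$. Also $m\ne2$, because $M$ has the prime factor $\ell\ne3$. Bang's theorem gives a prime $v\ne3$ with $o(v)=m$. This prime divides $R$ and $o(v)$ is even, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
The first assertion follows from Proposition~\ref{Pmain}. For the second take $\ell=7$, for which $o(7)=3$.
\end{proof}

A single cycle already accounts for many large bad primes.

\begin{prop}\label{Pnine}
Let $p\ne3,7$, and put $n=\lcm(6,o(p))$. Then $Y_0(n)$ and $Y_1(n)$ have bad reduction modulo $p$.
\end{prop}

\begin{proof}
Let $\zeta\in k$ have order $9$. It has exact period $6$ under $x^2$. Its multiplier $2^6$ has order $n/6$, which exceeds $1$ because $p\nmid63$. The primitive ninth roots of unity sum to zero, so $H=0$. Finally $2^6$ is a square, so $n/6<p-1\le q-1$. Apply Theorem~\ref{TC}(2).
\end{proof}

\subsection{The valuation of the discriminant}

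\begin{lemma}\label{Lbig}
Suppose that $n>6$ is not a prime power and that $p\mid2^n-1$. Then $v_p(D_{n,n})\ge\phi(2^n-1)/n-1$.
\end{lemma}

\begin{proof}
Write $2^n-1=qR_n$, where $q$ is a power of $p$ and $p\nmid R_n$. We first check that $o(R_n)=n$. If $o(p)\ne n$, Bang's theorem gives a prime $v\mid R_n$ with $o(v)=n$. If $o(p)=n$, it gives a prime $v\mid R_n$ with $o(v)=w$ for each prime power $w>1$ dividing $n$.

The elements of $k^\times$ of order $R_n$ therefore form $\phi(R_n)/n$ cycles of exact period $n$ for $x^2$. Each of them is a root of $\Psi_n(x,0)$ of multiplicity $q$. Since $q\,\phi(R_n)\ge\phi(2^n-1)$, the bound follows from Lemma~\ref{Lvaluation}.
\end{proof}

\subsection{Proof of Theorem~\ref{TB}}

By the choice of $n_p$, we have $\ell\cdot o(\ell)\mid n$ and $p\mid2^{n/\ell}-1$. So Theorem~\ref{TA} applies. Also $n\ge12$, and $n$ is not a prime power. Lemma~\ref{Lbig} then gives the bound in (1). That bound exceeds $1$, because $\phi(N)\ge\sqrt N$ for odd $N$ and $\sqrt{2^n-1}>2n$ for $n\ge12$.

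For (2), note that $v_p(2^m-1)\le v_p(2^{p-1}-1)+v_p(m)$ for all $m\ge1$. So in Proposition~\ref{Pmain} we have $R\ge2^{n/\ell}/(C_pn)$, for a constant $C_p$ depending only on $p$. Since $\log\phi(R)/\log R\to1$ as $R\to\infty$, part (2) follows.

For (3) we use two known results.
\begin{itemize}
\item By \cite[\S6]{DKOPRW}, $X_1(n)$ has a projective normal model $\mathfrak X$ over $\ZZ_p$ whose geometric special fiber is reduced and contains $Y_1(n)_k$ as a dense open subset.
\item By \cite[Theorem 1.1]{DP}, the gonalities of the irreducible components of the curves $f_c^n(x)=f_c^m(x)$ over $k$, with $n>m\geq 0$, tend to infinity in any enumeration.
\end{itemize}
By Lemma~\ref{Lnonconstant}, the curves $Y_1(n)_k$ for different $n$ have no common component. So for large $n$, no component of $\mathfrak X_k$ is rational.

Suppose that $X_1(n)$ has a smooth projective model over the integers of a finite extension of $\QQ_p$, and let $g$ be its genus. The base change of $\mathfrak X$ is still normal, because its special fiber is reduced and its generic fiber is smooth. It is dominated by a model obtained from the smooth one by blowing up closed points. The special fiber of that model has one component of genus $g$, and all its other components are rational. Hence $\mathfrak X_k$ is irreducible of geometric genus $g$. By flatness its arithmetic genus is also $g$, so it is smooth. This contradicts Theorem~\ref{TA}. \qed

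\begin{ex}\label{Etwelve}
The curve $Y_0(12)$ has bad reduction modulo $5$, $7$ and $13$. For $5$ and $13$ this is Proposition~\ref{Pnine}.

For $p=7$, take $c=-2$ and $\zeta$ of order $13$. Then $e=6$, and the multiplier is $-2^6=-1$. The classical identity $\sum_{a=1}^{r-1}\csc^2(\pi a/r)=(r^2-1)/3$, reduced modulo a prime above $7$, gives
\[
H=\frac{13^2-1}{24}=7=0\quad\text{in }k.
\]
Since $q-1=6\ne2$, Theorem~\ref{TC}(2) applies. By Lemma~\ref{Lbig}, each of these three primes divides $D_{12,12}$ at least $143$ times.
\end{ex}

\section{Bad reduction and class groups}\label{Sclass}

\begin{proof}[Proof of Theorem~\ref{TD}]
The residues $\pm2^j$ with $1\le j\le n$ are distinct and exhaust $(\ZZ/r\ZZ)^\times$. So $\zeta+\zeta^{-1}$ has exact period $n$, and by Theorem~\ref{TC}(1) the cycle is singular if and only if $G=0$. Moreover
\[
2G=\sum_{a=1}^{r-1}\frac{\chi(a)^{-1}}{\zeta^a-\zeta^{-a}} .
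\]
We evaluate this sum in the classical way. Extend $\chi$ by zero at multiples of $r$, and put
\[
\gamma=\sum_{a=1}^{r-1}\chi(a)^{-1}\zeta^a,\qquad S=\sum_{a=1}^{r-1}a\chi(a).
\]
The Gauss sum $\gamma$ is nonzero, since its product with the Gauss sum of $\chi$ is $-r$.

If $\xi^r=1$ and $\xi\ne1$, then $(\xi-1)\sum_{b=0}^{r-1}b\xi^b=r$. Taking $\xi=\zeta^{2a}$ gives
\[
\frac1{\zeta^a-\zeta^{-a}}=\frac1r\sum_{b=0}^{r-1}b\,\zeta^{a(2b+1)},
\qquad\text{so}\qquad
2G=\frac{\gamma}{r}\sum_{b=0}^{r-1}b\,\chi(2b+1).
\]
The sum of $a\chi(a)$ over $0\le a<2r$ equals $2S$, and the even values of $a$ contribute $2\chi(2)S=4S$. So the odd values contribute $-2S$. Since $\sum_b\chi(2b+1)=0$, it follows that $\sum_b b\,\chi(2b+1)=-S$. Therefore
\[
G=-\frac{\gamma S}{2r},
\]
and the cycle is singular if and only if $S=0$ in $\FF_p$.

Let $\widetilde\chi$ be the Teichm\"uller lift of $\chi$ to $\ZZ_p^\times$. Then $S$ is the reduction of $rB_{1,\widetilde\chi}$, where $B_{1,\widetilde\chi}=r^{-1}\sum_{a=1}^{r-1}a\widetilde\chi(a)$ is the generalized Bernoulli number. We now use a theorem of Mazur and Wiles \cite[Chapter 1, \S10, Theorem 2]{MW}. Let $F$ be an imaginary abelian field of degree prime to $p$, and let $\psi$ be an odd $\ZZ_p$-valued character of its Galois group, other than the Teichm\"uller character modulo $p$. The theorem states that the $\psi$-part of $\mathrm{Cl}(F)\otimes\ZZ_p$ has the same order as $\ZZ_p/B_{1,\psi^{-1}}\ZZ_p$. It applies to $\psi=\widetilde\chi^{-1}$, because $[F:\QQ]$ divides $p-1$ and $\psi$ has conductor $r\ne p$. This proves the first assertion.

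If $p=3$, then $\chi$ is an odd quadratic character, so $F=\QQ(\sqrt{-r})$. Complex conjugation acts by $-1$ on $\mathrm{Cl}(F)$, so the eigenspace is all of $\mathrm{Cl}(F)\otimes\FF_3$.
\end{proof}

\begin{cor}\label{Cgermain}
Let $n\equiv1\pmod4$ be a prime such that $r=2n+1$ is also prime. If $3$ divides the class number of $\QQ(\sqrt{-r})$, then $Y_0(n)$ and $Y_1(n)$ have bad reduction modulo $3$, and $v_3(D_{n,n})\ge2$.
\end{cor}

\begin{proof}
We have $r\equiv3\pmod8$, so $2$ is a quadratic nonresidue modulo $r$. Since $n$ is prime, $2$ is a primitive root. Thus $\eps=-1$, and $3\mid2^n+1$ because $n$ is odd. Now apply Theorem~\ref{TD} and Theorem~\ref{TC}(1). The points of the cycle are roots of $\Psi_n(x,-2)$ whose multiplicity is the $3$-part of $2^n+1$, so Lemma~\ref{Lvaluation} gives the last assertion.
\end{proof}

\begin{ex}
The fields $\QQ(\sqrt{-59})$, $\QQ(\sqrt{-83})$ and $\QQ(\sqrt{-107})$ have class number $3$. So $Y_0(29)$, $Y_0(41)$ and $Y_0(53)$ have bad reduction modulo $3$. By contrast, $\QQ(\sqrt{-11})$ has class number $1$, in agreement with the good reduction of $Y_0(5)$ modulo $3$.
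\end{ex}

\appendix
\section{Data}\label{Sdata}

Each row of the table describes a singular point of $Y_0(n)_k$, for some $\zeta$ of the stated order. In every row $v_p(D_{n,n})>1$, by Lemma~\ref{Lbig} or Corollary~\ref{Cgermain}. No machine computation is involved.

\begin{center}
\begin{tabular}{cccccl}
\toprule
$n$ & $p$ & $c$ & order of $\zeta$ & $e$ & reference\\
\midrule
$12$ & $5,\ 13$ & $0$ & $9$ & $6$ & Proposition~\ref{Pnine}\\
$12$ & $7$ & $-2$ & $13$ & $6$ & Example~\ref{Etwelve}\\
$18$ & $7$ & $0$ & $27$ & $18$ & Proposition~\ref{Pmain}, $\ell=3$\\
$18$ & $19,\ 73$ & $0$ & $9$ & $6$ & Proposition~\ref{Pnine}\\
$20$ & $3$ & $0$ & $25$ & $20$ & Proposition~\ref{Pmain}, $\ell=5$\\
$21$ & $127,\ 337$ & $0$ & $49$ & $21$ & Proposition~\ref{Pmain}, $\ell=7$\\
$29$ & $3$ & $-2$ & $59$ & $29$ & Corollary~\ref{Cgermain}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
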